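\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title[C-F equations with balanced growth without compactness]{Coagulation-fragmentation equations with balanced growth: existence and uniqueness without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coagulation, fragmentation, mass conservation, uniqueness}
\subjclass{45K05}

\begin{abstract}
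A short proof is given of Lauren\c{c}ot's existence and uniqueness theorem for coagulation-fragmentation equations with balanced growth and small mass. The error made by truncating the equation is bounded by a multiple of the mass that the truncation removes. This one estimate yields both existence and uniqueness, with no compactness argument and without the extra moment previously required for uniqueness.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

When particles merge in pairs and split spontaneously, their density $f(t,x)$ at time $t$ and size $x$ obeys the coagulation-fragmentation equation
\begin{subequations}\label{CF}
\begin{equation}
\partial_t f = \cQ f := \mathcal{C}f+\mathcal{F}f \ \text{ in } (0,\infty)^2, \qquad f(0)=f^{in},
\end{equation}
where
\begin{align}
\mathcal{C}f(x) &:= \frac12\int_0^x K(y,x-y)f(x-y)f(y)\dd y-f(x)\int_0^\infty K(x,y)f(y)\dd y,\\
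\mathcal{F}f(x) &:= \int_x^\infty a(y)b(x,y)f(y)\dd y-a(x)f(x).
\end{align}
\end{subequations}
Here $K$ and $a$ are the rates of merging and splitting, and $b(\cdot,y)$ is the size distribution of the fragments of a particle of size $y$. Each individual reaction preserves mass. The total mass $\int_0^\infty xf(t,x)\dd x$ may nevertheless decrease, because matter can reach infinite size in finite time (gelation). For the kernels of degree $\lambda\in(1,2]$ considered below and $a(x)=a_0x^\gamma$, mass-conserving solutions exist if $\gamma>\lambda-1$, while large masses lead to gelation if $0<\gamma<\lambda-1$, see \cite{BLL,ELMP,EMP} for precise statements.

In the balanced case $\gamma=\lambda-1$, Lauren\c{c}ot \cite{L19} constructed mass-conserving solutions for initial masses below an explicit value $\varrho_\star$, and proved their uniqueness under an additional moment condition. More is known for $K(x,y)=xy$, $a(x)=x/2$, and $b(x,y)=2/y$, in which case $\varrho_\star=1/(4\ln 2)$. Using the Bernstein transform, Tran and Van \cite{TV} obtained uniqueness of mass-conserving measure solutions for masses up to $1$ and existence for masses below $1/2$. Van \cite{V26} recently extended existence up to the value $1$ predicted in \cite{VZ}. These arguments rely on the particular form of the coefficients, and we know of no proof of the general theorem other than that of \cite{L19}. Our aim is to give a simpler one.

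We assume that
\begin{subequations}\label{H}
\begin{equation}\label{H1}
\lambda\in(1,2],\qquad \gamma:=\lambda-1,\qquad \max\{1/2,\gamma\}\le\alpha\le\lambda/2,
\end{equation}
and that, for some $K_0>0$ and $a_0>0$,
\begin{equation}
K(x,y)=K_0\big(x^\alpha y^{\lambda-\alpha}+x^{\lambda-\alpha}y^\alpha\big),\qquad a(x)=a_0x^\gamma,\qquad b(x,y)=\frac1yB\Big(\frac xy\Big).
\end{equation}
The function $B$ is non-negative and measurable on $(0,1)$, and there is $\nu\in(-2,0]$ with $-\nu-1<\alpha$ such that
\begin{equation}
\mathfrak b_m:=\int_0^1z^mB(z)\dd z<\infty\ \text{ for all } m>-\nu-1,\qquad \mathfrak b_1=1.
\end{equation}
\end{subequations}
Then $\mathfrak b_{\ln}:=\int_0^1z|\ln z|B(z)\dd z$ is finite, and the threshold of \cite{L19} is
\[
\varrho_\star:=\frac{a_0\mathfrak b_{\ln}}{2K_0\ln2}.
\]
For $m\in\mathbb R$, let $X_m:=L^1((0,\infty),x^m\mathrm dx)$, with norm $\|\cdot\|_m$, and put $M_m(g):=\int_0^\infty x^mg(x)\dd x$. Weak solutions are understood in the sense of Definition~\ref{def}.

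\begin{theorem}\label{thm}
Assume \eqref{H} and let $m_0\in(-\nu-1,\alpha)\cap[0,1)$. Let $f^{in}\in X_1$ be non-negative, with
\[
\int_0^\infty\big(x^{m_0}+x|\ln x|\big)f^{in}(x)\dd x<\infty,\qquad \varrho:=M_1(f^{in})\in(0,\varrho_\star).
\]
\begin{itemize}
\item[(a)] Problem \eqref{CF} has a mass-conserving weak solution $f\in C([0,\infty),X_{m_0}\cap X_1)$ which lies in $L^1((0,T),X_\lambda)$ for every $T>0$.
\item[(b)] Whenever $m\in(-\nu-1,m_0)\cup(1,\infty)$ and $f^{in}\in X_m$, this solution lies in $L^\infty((0,T),X_m)$ for every $T>0$.
\item[(c)] No other weak solution lies in $L^1((0,T),X_\lambda)$ for every $T>0$. In particular, if $f^{in}\in X_{2\lambda-\alpha}$, then exactly one mass-conserving weak solution lies in $L^\infty((0,T),X_{2\lambda-\alpha})$ for every $T>0$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm} contains \cite[Theorem~1.2]{L19}. In that result, $B$ is also subject to weighted $L^p$-bounds with $p>1$, continuity in time is weak, the higher moments in (b) are limited to $m>1+\lambda-\alpha$, and only the second assertion of (c) is obtained.

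The existence proof in \cite{L19} follows Stewart's weak compactness method \cite{St}. Besides moment bounds, it needs a uniform integrability estimate built on a refined de la Vall\'ee-Poussin theorem, a time equicontinuity estimate, the Dunford-Pettis and Arzel\`a-Ascoli theorems, and a weak limit in the quadratic term. Uniqueness is then a separate argument, modelled on \cite{EMR}. We replace all of these steps by one application of Gronwall's lemma. Let $f_j$ solve \eqref{CF} truncated at size $j$, and let $g$ be either a later truncation or a weak solution as in (c). Proposition~\ref{prop} states that
\begin{equation}\label{main}
\|f_j(t)-g(t)\|_1\le C\,\big[\varrho-M_1(f_j(t))\big]\exp\Big(C\int_0^tM_\lambda(f_j+g)\dd s\Big).
\end{equation}
For $\varrho<\varrho_\star$, the bracket is $O(1/\ln j)$ and the exponential stays bounded. Hence $(f_j)$ is a Cauchy sequence, and every solution as in (c) equals its limit. The moment bounds become shorter too: once $M_\lambda(f_j)$ is bounded in $L^1(0,T)$, each of them follows from a linear differential inequality.

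\begin{remark}
The truncation is that of \cite{L19}. So is the logarithmic estimate which produces $\varrho_\star$, and we do not improve this value. We reprove the estimate with $x\ln(1+x)$ in place of $x\ln x$, which separates large sizes from small ones in the manner of \cite{L18}. The entropy inequality behind it is classical, see \cite{To} for sharper forms.

Comparison of an arbitrary solution with truncated ones appears in Norris \cite{No}, and a related use of truncation and conservation laws for the Boltzmann equation appears in Lu \cite{Lu}. Well-posedness is derived from a stability estimate, in a weaker distance and for kernels of degree at most one, in \cite{Ce,FL}. Finally, \eqref{main} is proved with a weight that depends on the solution and whose decay absorbs the bad terms, a device known from hyperbolic conservation laws \cite{BLY}. To our knowledge, the weight \eqref{W} and the estimate \eqref{main} are new. No result from these papers is used below.
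\end{remark}

\section{Weak Solutions: Existence}\label{sec2}

The assumptions of Theorem~\ref{thm} are in force from now on. Integrals without limits are taken over $(0,\infty)$. Constants $C$ depend only on the coefficients, $m_0$, and $f^{in}$, unless other arguments are displayed. We set $\eta:=1-\alpha$, so that \eqref{H1} gives
\[
0\le\eta\le\alpha,\qquad 0<\gamma\le\alpha\le\lambda-\alpha\le1 .
\]

\subsection{Weak Solutions}

For a test function $\vartheta$, put
\begin{gather*}
\chi_\vartheta(x,y):=\vartheta(x+y)-\vartheta(x)-\vartheta(y),\qquad N_\vartheta(y):=\vartheta(y)-\int_0^1\vartheta(zy)B(z)\dd z,\\
J_\vartheta(g):=\frac12\iint K(x,y)\chi_\vartheta(x,y)g(x)g(y)\dd y\dd x-\int a(y)N_\vartheta(y)g(y)\dd y .
\end{gather*}
Fix any $m_1\in[\max\{m_0,2-\lambda\},1)$. If $m_1>0$, let $\Theta$ consist of the bounded $m_1$-H\"older continuous functions on $[0,\infty)$ which vanish at $0$. If $m_1=0$, let $\Theta:=L^\infty(0,\infty)$. In both cases $x^{-m_0}\vartheta(x)$ is bounded for $\vartheta\in\Theta$. We use the definition of \cite{L19}, with bounds that are local in time, as they are in the proofs given there.

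\begin{definition}\label{def}
A weak solution to \eqref{CF} on $[0,\infty)$ is a non-negative, weakly continuous map $f:[0,\infty)\to X_{m_1}$ which lies in $L^\infty((0,T),X_{m_0}\cap X_1)$ for every $T>0$ and satisfies
\begin{equation}\label{weak}
\int\vartheta\,(f(t)-f^{in})\dd x=\int_0^tJ_\vartheta(f(s))\dd s,\qquad t>0,\ \vartheta\in\Theta .
\end{equation}
It is mass-conserving if it is also weakly continuous in $X_1$ and $M_1(f(t))=\varrho$ for $t\ge0$.
\end{definition}

When $\vartheta(x)=x^m$ with $m>-\nu-1$, we write $\chi_m$ and $J_m$. Thus
\begin{equation}\label{Jm}
J_m(g)=\frac12\iint K\chi_m\,g(x)g(y)\dd y\dd x+c_mM_{m+\gamma}(g),\qquad c_m:=a_0(\mathfrak b_m-1).
\end{equation}
Note that $\chi_m$ has the sign of $m-1$ and $c_m$ has the sign of $1-m$, and that they vanish only for $m=1$. We also separate gain and loss terms:
\[
\cQ g=\cG g-(a+\cL g)g,\qquad \cL g(x):=\int K(x,y)g(y)\dd y .
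\]
Both $\cG$ and $\cL$ preserve the order between non-negative functions.

For $m\in(-\nu-1,1]$ we have $(x+y)^m\le x^m+y^m$. Since $\mathcal C$ is quadratic and $\mathcal F$ is linear, Fubini's theorem gives
\begin{equation}\label{lip}
\begin{split}
\|\cQ g-\cQ h\|_m&\le\iint(x^m+y^m)K(x,y)\,|g+h|(x)\,|g-h|(y)\dd y\dd x\\
&\qquad+a_0(1+\mathfrak b_m)\|g-h\|_{m+\gamma}.
\end{split}
\end{equation}
For $m=m_0$, the double integral is a sum of four terms $K_0\|g+h\|_p\|g-h\|_q$, where $\{p,q\}$ is $\{\alpha,m_0+\lambda-\alpha\}$ or $\{\lambda-\alpha,m_0+\alpha\}$. Because $0\le m_0<\alpha$,
\begin{equation}\label{ind}
\text{one of $p,q$ is in $(m_0,1]$, while the other and $m_0+\gamma$ are in $(m_0,\lambda)$.}
\end{equation}
In particular, if $g$ belongs to
\[
\cY_T:=L^\infty((0,T),X_{m_0}\cap X_1)\cap L^1((0,T),X_\lambda),
\]
then the gain and loss terms of $\cQ g$ lie in $L^1((0,T),X_{m_0})$, and $\int\vartheta\,\cQ g\dd x=J_\vartheta(g)$ for a.e.\ $t$ whenever $x^{-m_0}\vartheta(x)$ is bounded.

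\subsection{Approximation}

For an integer $j\ge1$, we look for $f_j$ vanishing on $[j,\infty)$ and solving
\begin{equation}\label{app}
\partial_tf_j=\mathbf 1_{(0,j)}\cQ f_j,\qquad f_j(0)=\mathbf 1_{(0,j)}f^{in}.
\end{equation}
Equivalently, $\partial_tf_j=\cQ f_j-S_j$, where $S_j:=\mathbf 1_{[j,\infty)}\cG f_j$ is supported in $[j,2j]$.

Let $m\in(-\nu-1,m_0]$ be such that $f^{in}\in X_m$. On $(0,j)^2$ we have $K(x,y)\le C(j,m)\min\{x^m,y^m\}$. By \eqref{lip}, the map $\mathbf 1_{(0,j)}\cQ$ is therefore Lipschitz continuous on each ball of $L^1((0,j),x^m\mathrm dx)$. On such a ball $a+\cL g$ is uniformly bounded in $(0,j)$, so adding a large multiple of the identity makes the map preserve non-negativity. Picard iteration then gives a unique local $C^1$ solution in that space, and it is non-negative. If $x^{-m}\vartheta(x)$ is bounded on $(0,2j)$, then
\begin{equation}\label{wj}
\ddt\int\vartheta f_j\dd x=J_\vartheta(f_j)-\int\vartheta S_j\dd x,\qquad S_j\ge0 .
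\end{equation}
In particular $\ddt M_m(f_j)\le c_mj^\gamma M_m(f_j)$, so $f_j$ is global. By uniqueness for $m=m_0$, it does not depend on $m$. Taking $\vartheta(x)=x$ shows that the mass removed by the truncation is
\begin{equation}\label{mu}
\mu_j(t):=\varrho-M_1(f_j(t))=\int_j^\infty xf^{in}\dd x+\int_0^tM_1(S_j)\dd s\ge0 .
\end{equation}

\subsection{Moment Estimates}

We first gather the pointwise bounds on $K$ that we need.

\begin{lemma}
Let $\psi(x):=x\ln(1+x)$. For all $x,y>0$,
\begin{align}
xK(x,y)&\le2K_0\big(x^\lambda y+x^{\lambda+\eta}y^{1-\eta}\big),\label{K1}\\
x^{1-\eta}K(x,y)&\le2K_0\big(xy^{\lambda-\eta}+x^\lambda y^{1-\eta}\big),\label{K2}\\
\min\{x,y\}^mK(x,y)&\le2K_0\,x^{m+\gamma}y,&&m\in[\alpha,1],\label{K3}\\
\chi_m(x,y)K(x,y)&\le m2^mK_0\big(x^\lambda y^m+x^my^\lambda\big),&&m>1,\label{K4}\\
\chi_\psi(x,y)K(x,y)&\le(2K_0\ln2)\big(x^\lambda y+xy^\lambda\big).\label{K5}
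\end{align}
\end{lemma}

\begin{proof}
For every $p\le\alpha$ we have $K(x,y)\le2K_0\min\{x,y\}^p\max\{x,y\}^{\lambda-p}$. To get \eqref{K1}, \eqref{K2}, \eqref{K3}, take respectively $p=\gamma,\eta,\gamma$ when $x\le y$, and $p=\alpha,\alpha,1-m$ when $x\ge y$. For \eqref{K4}, assume by symmetry that $x\le y$, take $p=\gamma$, and use $\chi_m(x,y)\le mx(2y)^{m-1}$.

As for \eqref{K5}, we have $\chi_\psi(x,y)=x\ln\big(1+\frac y{1+x}\big)+y\ln\big(1+\frac x{1+y}\big)\le H(x,y)$, where
\[
H(x,y):=x\ln\Big(1+\frac yx\Big)+y\ln\Big(1+\frac xy\Big)=\int_0^x\!\!\int_0^y\frac{\mathrm dy'\dd x'}{x'+y'}=\int(1-e^{-sx})(1-e^{-sy})\frac{\mathrm ds}{s^2}.
\]
The Cauchy-Schwarz inequality gives $H(x,y)\le\sqrt{H(x,x)H(y,y)}=(2\ln2)\sqrt{xy}$. The numbers $p=\alpha-1/2$ and $q=\lambda-\alpha-1/2$ are non-negative with sum $\gamma$, and $(x^p-y^p)(x^q-y^q)\ge0$ is equivalent to $K(x,y)\le K_0\sqrt{xy}\,(x^\gamma+y^\gamma)$. Multiplying the two bounds proves \eqref{K5}.
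\end{proof}

The condition $\varrho<\varrho_\star$ enters only through the next lemma.

\begin{lemma}\label{lemlog}
For $t\ge0$ and $j\ge1$,
\[
\mu_j(t)\ln(1+j)+\int_0^tM_\lambda(f_j)\dd s\le C(1+t).
\]
\end{lemma}

\begin{proof}
Put $\kappa:=2K_0\ln2$ and $\bar\varrho:=(\varrho+\varrho_\star)/2$. By monotone convergence,
\[
0\le\frac{a(y)N_\psi(y)}{y^\lambda}=a_0\int_0^1\ln\Big(\frac{1+y}{1+zy}\Big)zB(z)\dd z\longrightarrow a_0\mathfrak b_{\ln}=\kappa\varrho_\star\quad\text{as }y\to\infty .
\]
Hence $a(y)N_\psi(y)\ge\kappa\bar\varrho\,y^\lambda-Cy$ for all $y>0$. Since $M_1(f_j)\le\varrho$, it follows from \eqref{wj} and \eqref{K5} that
\[
\ddt\int\psi f_j\dd x+\ln(1+j)M_1(S_j)+\kappa(\bar\varrho-\varrho)M_\lambda(f_j)\le C .
\]
Integrate in time, and use \eqref{mu}, $\psi\ge0$, and $\ln(1+j)\int_j^\infty xf^{in}\dd x\le\int\psi f^{in}\dd x<\infty$.
\end{proof}

\begin{lemma}\label{lemmom}
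If $m\in(-\nu-1,m_0]\cup(1,\infty)$ and $f^{in}\in X_m$, then $M_m(f_j(t))\le C(m,T)$ for $0\le t\le T$ and $j\ge1$.
\end{lemma}

\begin{proof}
Take $\vartheta(x)=x^m$ in \eqref{wj} and drop the non-positive terms. Using $x^{m+\gamma}\le x^m+x^\lambda$ if $m\le m_0$, and \eqref{K4} if $m>1$, we find
\[
\ddt M_m(f_j)\le\begin{cases}c_m\big[M_m(f_j)+M_\lambda(f_j)\big],&m\le m_0,\\[2pt] m2^mK_0\,M_\lambda(f_j)M_m(f_j),&m>1.\end{cases}
\]
Lemma~\ref{lemlog} and Gronwall's lemma give the result.
\end{proof}

\subsection{Error Estimate}

The hypotheses below hold for $g=f_k$ with $k\ge j$ and $S=S_k$, by \eqref{app} and \eqref{wj}. Section~\ref{sec3} verifies them for weak solutions, with $S=0$.

\begin{proposition}\label{prop}
Let $j\ge1$ and $T>0$. Let $g\in\cY_T$ and $S\in L^1((0,T),X_\alpha\cap X_1)$ be non-negative. Assume that $g(0)\le f^{in}$ and that, for $t\in[0,T]$,
\begin{align}
g(t)&=f^{in}+\int_0^t\cQ g\dd s&&\text{a.e.\ in }(0,j),\label{g1}\\
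M_m(g(t))&=M_m(g(0))+\int_0^t\big[J_m(g)-M_m(S)\big]\dd s&&\text{for all }m\in[\alpha,1].\label{g2}
\end{align}
Then \eqref{main} holds on $[0,T]$, with $C$ independent of $j$, $T$, $g$, and $S$.
\end{proposition}

\begin{proof}
Primes denote time derivatives. Set
\begin{gather*}
u:=f_j,\qquad h:=\min\{u,g\},\qquad E:=|u-g|=u+g-2h,\\
D_m:=M_m(E),\qquad\Lambda:=M_\lambda(u+g).
\end{gather*}
By \eqref{mu} and \eqref{g2}, both $u$ and $g$ have mass at most $\varrho$. Also $E(0)\le\mathbf 1_{[j,\infty)}f^{in}$.

\medskip
\noindent\emph{Step 1: Moments of the difference.} We claim that, for $m\in[\alpha,1]$, the function $D_m$ is absolutely continuous and
\begin{equation}\label{D}
D_m'=c_mD_{m+\gamma}-I_m+M_m(Z),
\end{equation}
where the function $Z$ does not depend on $m$ and
\begin{equation}\label{IZ}
0\le I_m\le2K_0M_{m+\gamma}(u+g)D_1,\qquad Z\le2u\,\cL E+S_j .
\end{equation}

For a.e.\ $x\in(0,j)$, the functions $u(\cdot,x)$ and $g(\cdot,x)$ are absolutely continuous by \eqref{app} and \eqref{g1}, and so is their minimum. At almost every point of $(0,T)\times(0,j)$ we thus have $h=w$ and $\partial_th=\cQ w$ for $w=u$ or $w=g$. In particular $\partial_th\in L^1((0,T),X_m)$. Since $h\le w\le h+E$ everywhere, at such a point
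\[
\partial_th=\cG w-(a+\cL w)h\ge\cG h-(a+\cL h+\cL E)h\ge\cQ h-u\,\cL E .
\]
For $x\ge j$ we have $h=0$, so that $\cQ h-\partial_th=\cG h\le S_j$. Therefore
\[
Z:=2(\cQ h-\partial_th)-S_j-S
\]
obeys the bound in \eqref{IZ}. As $0\le h\le u$, we have $M_m(\cQ h)=J_m(h)$. Together with \eqref{wj} and \eqref{g2}, this gives
\[
D_m'=J_m(u)+J_m(g)-2J_m(h)+M_m(Z).
\]
By \eqref{Jm}, this is \eqref{D} with $I_m:=-\frac12\iint K\chi_m\Delta\dd y\dd x$, where
\[
0\le\Delta(x,y):=u(x)u(y)+g(x)g(y)-2h(x)h(y)\le(u+g)(x)E(y)+E(x)(u+g)(y).
\]
The bounds on $I_m$ follow from $0\le-\chi_m(x,y)\le\min\{x,y\}^m$, symmetry, and \eqref{K3}.

\medskip
\noindent\emph{Step 2: The weight.} Introduce the products
\[
P_\sigma:=M_{1+\sigma}(u)D_{1-\sigma},\qquad R_\sigma:=M_{\lambda+\sigma}(u)D_{1-\sigma}=\iint\Big(\frac xy\Big)^\sigma x^\lambda u(x)\,yE(y)\dd y\dd x .
\]
Step 1 and \eqref{K1} give
\[
D_1'\le M_1(Z)\le4K_0(R_0+R_\eta)+M_1(S_j),\qquad R_0\le\Lambda D_1 .
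\]
If $\eta=0$, then \eqref{main} follows at once from Gronwall's lemma and \eqref{mu}.

Assume henceforth that $\eta>0$. The term $R_\eta$ involves a moment of $u$ that we do not control, but fragmentation contributes a negative multiple of $R_\eta$ to $P_\eta'$. We therefore add a large multiple of $P_\eta$ to $D_1$. This creates a term $R_{\eta-\gamma}$, which we offset by subtracting $P_\varepsilon$ for a small $\varepsilon$. Precisely, fix
\begin{equation}\label{A}
0<\varepsilon<\min\{\eta,\gamma\},\qquad A\ge2\ \text{ such that }\ Ac_{1+\eta}+4K_0(1+\varrho)<0,
\end{equation}
and define $\Phi:=(1+\varrho)D_1+AP_\eta-P_\varepsilon=\int WE\dd y$, where
\begin{equation}\label{W}
W(t,y):=(1+\varrho)y+AM_{1+\eta}(u(t))\,y^{1-\eta}-M_{1+\varepsilon}(u(t))\,y^{1-\varepsilon}.
\end{equation}
Since $0<\varepsilon<\eta$,
\begin{equation}\label{Y}
x^{1+\varepsilon}y^{1-\varepsilon}\le xy+x^{1+\eta}y^{1-\eta},\qquad x,y>0 .
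\end{equation}
Integrating \eqref{Y} against $u(x)\dd x$ shows that $W\ge y+M_{1+\eta}(u)y^{1-\eta}$. Also $M_{1+\eta}(u)\le\varrho j^\eta$, because $u$ vanishes on $[j,\infty)$. Hence
\begin{equation}\label{Wb}
W\ge0,\qquad\Phi\ge D_1+P_\eta,\qquad W(t,y)\le Cy\ \text{ for }y\ge j .
\end{equation}

\medskip
\noindent\emph{Step 3: The differential inequality.} For $\sigma>0$, \eqref{wj} and \eqref{K4} give
\[
0\le M_{1+\sigma}(u)'-c_{1+\sigma}M_{\lambda+\sigma}(u)+M_{1+\sigma}(S_j)\le C(\sigma)\Lambda M_{1+\sigma}(u).
\]
Since $\varepsilon<\gamma$, H\"older's inequality gives $M_{1+\varepsilon}M_{\lambda-\varepsilon}\le M_1M_\lambda$ for the moments of $u+g$, so that $M_{1+\varepsilon}(u)I_{1-\varepsilon}\le C\Lambda D_1$ by \eqref{IZ}. The product rule and \eqref{D} now yield
\begin{align*}
P_\eta'&\le c_{1+\eta}R_\eta+c_{1-\eta}R_{\eta-\gamma}+C\Lambda P_\eta-M_{1+\eta}(S_j)D_{1-\eta}+M_{1+\eta}(u)M_{1-\eta}(Z),\\
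P_\varepsilon'&\ge c_{1+\varepsilon}R_\varepsilon+c_{1-\varepsilon}R_{\varepsilon-\gamma}-C\Lambda D_1-M_{1+\varepsilon}(S_j)D_{1-\varepsilon}+M_{1+\varepsilon}(u)M_{1-\varepsilon}(Z).
\end{align*}
Insert these bounds and $D_1'\le M_1(Z)$ in $\Phi'$. By \eqref{Y}, the terms containing $S_j$ add up to at most $M_1(S_j)D_1\le2\varrho M_1(S_j)$. The terms containing $Z$ add up to $\int WZ\dd x$. To bound this integral, use $W\ge0$ and \eqref{IZ}, drop the negative term of \eqref{W}, and apply \eqref{K1}, \eqref{K2}, and \eqref{Wb}:
\begin{align*}
\int WZ\dd x&\le2\iint W(x)K(x,y)u(x)E(y)\dd y\dd x+\int WS_j\dd x\\
&\le4K_0(1+\varrho)(R_0+R_\eta)+4K_0A\big(\varrho R_{\eta-\gamma}+\Lambda P_\eta\big)+CM_1(S_j).
\end{align*}
Altogether,
\begin{equation}\label{Phi}
\Phi'\le\iint\Gamma\Big(\frac xy\Big)x^\lambda u(x)\,yE(y)\dd y\dd x+C\Lambda\Phi+CM_1(S_j),
\end{equation}
where
\[
\Gamma(r):=\big[Ac_{1+\eta}+4K_0(1+\varrho)\big]r^\eta-c_{1+\varepsilon}r^\varepsilon+A\big[c_{1-\eta}+4K_0\varrho\big]r^{\eta-\gamma}-c_{1-\varepsilon}r^{\varepsilon-\gamma}.
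\]
The two middle exponents lie strictly between $\varepsilon-\gamma$ and $\eta$. The first and last coefficients are negative, by \eqref{A} and $c_{1-\varepsilon}>0$. Thus $\Gamma$ is negative near $0$ and near $\infty$, and so it is bounded above on $(0,\infty)$. The double integral in \eqref{Phi} is then at most $CR_0\le C\Lambda\Phi$, whence
\[
\Phi'\le C\Lambda\Phi+CM_1(S_j).
\]
By \eqref{Wb}, $\Phi(0)\le C\int_j^\infty yf^{in}\dd y$ and $D_1\le\Phi$. Gronwall's lemma and \eqref{mu} give \eqref{main}.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm}~(a) and (b)]
Let $T>0$. Proposition~\ref{prop} and Lemma~\ref{lemlog} give
\[
\sup_{t\in[0,T]}\|f_j(t)-f_k(t)\|_1\le\frac{C(T)}{\ln(1+j)},\qquad k\ge j .
\]
So $(f_j)$ converges in $C([0,T],X_1)$, for every $T$, to a non-negative function $f$. Since $\mu_j(t)\to0$, we have $M_1(f(t))=\varrho$ for all $t\ge0$. By Fatou's lemma, $f$ inherits the moment bounds of Lemmas~\ref{lemlog} and~\ref{lemmom}. This proves (b) and shows that $f\in\cY_T$.

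As $(f_j)$ is bounded in $\cY_T$, H\"older's inequality shows that $f_j\to f$ in $L^\infty((0,T),X_p)$ for $p\in(m_0,1]$, and in $L^1((0,T),X_p)$ for $p\in(m_0,\lambda)$. By \eqref{lip} and \eqref{ind}, $\cQ f_j\to\cQ f$ in $L^1((0,T),X_{m_0})$. Integrating \eqref{app} in time and letting $j\to\infty$, we obtain
\[
f(t)=f^{in}+\int_0^t\cQ f\dd s\quad\text{in }X_{m_0},\qquad t\ge0 .
\]
Hence $f$ is continuous with values in $X_{m_0}\cap X_1\subset X_{m_1}$. Testing this identity with $\vartheta\in\Theta$ gives \eqref{weak}.
\end{proof}

\section{Weak Solutions: Uniqueness}\label{sec3}

It remains to check that Proposition~\ref{prop} applies to weak solutions.

\begin{proof}[Proof of Theorem~\ref{thm}~(c)]
Let $g$ be a weak solution lying in $L^1((0,T),X_\lambda)$ for every $T>0$. Then $g\in\cY_T$, so $\cQ g\in L^1((0,T),X_{m_0})$. Taking $\vartheta\in C_c^\infty(0,\infty)$ in \eqref{weak} gives \eqref{g1} for every $j$ and, by weak continuity, $g(0)=f^{in}$.

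Next let $m\in[\alpha,1]$ and $\vartheta_n(x):=\min\{nx,x^m,n\}$ for $n\ge1$. These functions belong to $\Theta$, are concave and non-decreasing, and converge pointwise to $x^m$. In particular $0\le-\chi_{\vartheta_n}(x,y)\le\min\{x,y\}^m$, so that, by \eqref{K3},
\[
K(x,y)|\chi_{\vartheta_n}(x,y)|\le2K_0x^{m+\gamma}y .
\]
Also $a(y)|N_{\vartheta_n}(y)|\le a_0(1+\mathfrak b_m)y^{m+\gamma}$. Since $m_0<m+\gamma\le\lambda$, the moment $M_{m+\gamma}(g)$ is integrable on $(0,T)$, while $M_1(g)$ is bounded there. Dominated convergence in \eqref{weak} therefore gives \eqref{g2} with $S=0$.

Proposition~\ref{prop} and Lemma~\ref{lemlog} now show that $f_j(t)\to g(t)$ in $X_1$ for every $t\ge0$. Thus $g=f$.

Finally, let $f^{in}\in X_{2\lambda-\alpha}$ and note that $2\lambda-\alpha>\lambda>1$. By (b), $f$ lies in $L^\infty((0,T),X_{2\lambda-\alpha})$ for every $T>0$. Any weak solution with this property lies in $L^\infty((0,T),X_\lambda)$ for every $T>0$, and so equals $f$.
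\end{proof}

\end{document}
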